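\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MAST}{\mathrm{MAST}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Gaussian fluctuations and localization for Maximum Agreement Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for the size of the largest common subtree of two independent uniform leaf-labelled binary trees. Conditionally on the shapes of the two trees, this size is asymptotically Gaussian and its variance has the same order as its mean. The reason is that the optimal subtree is localized: if the labels are redrawn, most of it stays in place, down to pieces of bounded size.
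\end{abstract}

\section{Introduction}

\paragraph{Maximum agreement subtree.}
Consider two unrooted binary trees $t,t'$ whose leaves are labelled by $\{1,\dots,n\}$. If a set of labels induces the same labelled tree in $t$ and in $t'$, this tree is called an \emph{agreement subtree}. The largest possible number of leaves of an agreement subtree is denoted by $\MAST(t,t')$. It is a classical measure of the similarity of two phylogenies~\cite{FG}. To decide whether an observed value is significant, one needs the law of $\MAST(t,\sigma t')$, where $\sigma t'$ is the tree $t'$ relabelled by a uniform permutation $\sigma$. This law depends only on the unlabelled \emph{shapes} of $t$ and $t'$. We write $m(t,t')$ for its mean and $v(t,t')$ for its variance.

When both shapes are caterpillars, $\MAST(t,\sigma t')$ is, up to a bounded error, the length of the longest monotone subsequence of a uniform permutation. Its fluctuations are then governed by the theorem of Baik, Deift and Johansson~\cite{BDJ}. They have order $m(t,t')^{1/3}$ and are described by the Tracy--Widom distribution.

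\paragraph{The case of random trees.}
Let $T_n,T'_n$ be independent uniform labelled binary trees with $n$ leaves. Bryant, McKenzie and Steel~\cite{BMS} showed that $\MAST(T_n,T'_n)=O(\sqrt n)$. Lower bounds on the expectation with exponents $1/8$, $0.366$ and $0.4464$ were obtained successively by Bernstein et al.~\cite{Ber}, Aldous~\cite{Ald22} and Khezeli~\cite{Khe}. The order $\sqrt n$ is correct for two trees of the same shape~\cite{MS}, but Budzinski and S\'enizergues~\cite[Theorem 1]{BS} proved that, for some $\eps_0>0$,
\begin{equation}\label{eq:BS}
\PP\big(\MAST(T_n,T'_n)<n^{1/2-\eps_0}\big)\xrightarrow[n\to\infty]{}1 .
\end{equation}
All these results concern the order of magnitude. Our main result identifies the fluctuations for almost every pair of shapes, and shows that they are very different from those of the longest increasing subsequence. Let $\Phi$ be the standard normal distribution function.

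\begin{theorem}\label{thm:clt}
Write $m_n=m(T_n,T'_n)$ and $v_n=v(T_n,T'_n)$. There is a constant $c>0$ such that $c\,m_n\le v_n\le 2m_n$ with probability tending to $1$. Moreover, we have the convergence in probability
\[
\sup_{z\in\mathbb R}\left|\PP\left(\frac{\MAST(T_n,\sigma T'_n)-m_n}{\sqrt{v_n}}\le z\ \middle|\ T_n,T'_n\right)-\Phi(z)\right|\xrightarrow[n\to\infty]{}0 .
\]
In particular, $(\MAST(T_n,T'_n)-m_n)/\sqrt{v_n}$ converges in law to a standard Gaussian variable.
\end{theorem}

An upper bound $v_n=O(m_n)$ follows from standard concentration inequalities. The new statements are the lower bound and the limit law. We do not determine the growth exponent of $m_n$, and the proof does not need it.

\paragraph{Localization of the optimal subtree.}
Each node of an agreement subtree of $(T_n,T'_n)$ corresponds to a pair made of a node of $T_n$ and a node of $T'_n$. We call this pair its \emph{position}. Since $T'_n$ and $\sigma T'_n$ have the same nodes, we can compare positions before and after relabelling.

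\begin{theorem}\label{thm:loc}
For every $\omega>0$ there is $k<\infty$ such that the following holds with probability tending to $1$. Let $t_1$ be any maximum agreement subtree of $(T_n,T'_n)$, and let $t_2$ be any maximum agreement subtree of $(T_n,\sigma T'_n)$. Cut $t_1$ and $t_2$ at all the nodes whose position occurs in both. Then, in each of them, a proportion at least $1-\omega$ of the leaves lie in components with at most $k$ leaves.
\end{theorem}

Thus two independent labellings give optimal subtrees that share a positive proportion of their nodes. Outside a small proportion of the leaves, the labels only decide what happens inside pieces of bounded size. This explains the Gaussian limit.

\paragraph{Frozen junctions between Brownian trees.}
Following~\cite{BS}, we realize $T_n$ and $T'_n$ as the trees spanned by uniform points of two independent Brownian trees $\Tt,\Tt'$. A label then becomes a point of $\Tt\times\Tt'$, and we replace the $n$ labels by a Poisson process of intensity $\lambda$. A subset of this process that gives a maximum agreement subtree is called \emph{optimal}. Its size is of the order of a deterministic quantity $f(\lambda)$, defined in Section~\ref{sec:order}.

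A \emph{junction} consists of a branching point of $\Tt$, a branching point of $\Tt'$, and a bijection between the three components at the first one and the three components at the second one. Each node of an agreement subtree uses a junction. We say that a junction is \emph{frozen} if, conditionally on $(\Tt,\Tt')$, the probability that it is used by all optimal sets is at least $1-\lambda^{-100}$. This depends on the two trees and on $\lambda$, but not on the labels. A node is \emph{$x$-large} if it has at least $x$ leaves in each of its three directions. Both theorems rest on the next result.

\begin{proposition}\label{prop:frozen}
There are constants $\gamma\in(0,\frac1{20}]$ and $C$ such that, with probability at least $1-C\lambda^{-1/20}$, every $\lambda^{-\gamma}f(\lambda)$-large node of every optimal set uses a frozen junction. The same holds for trees with one or two marks, in the sense of Section~\ref{sec:prelim}.
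\end{proposition}

For the longest increasing subsequence of Brownian separable permutons, a scaling limit and a description of the optimizer were obtained in~\cite{ABBDS}. That problem involves a single tree and splits into independent subproblems at the root. Here the subproblems overlap, and our methods are different.

\paragraph{Ideas of the proof.}
The main difficulty is selection bias. An optimal set chooses among very many ways of pairing regions of $\Tt$ with regions of $\Tt'$, so the pairs it chooses are not typical. We show by a multiscale argument that an unlikely property nevertheless affects only a small proportion of the chosen pairs, however deep we look.

Proposition~\ref{prop:frozen} then comes from two opposite facts about the projection of an optimal set on $\Tt$. On the one hand, this projection cannot be dominated by a measure of comparable mass that was chosen without seeing $\Tt'$. On the other hand, two independent sets of labels give comparable projections. Otherwise two different strategies would be almost tied, and the tie would be destroyed by a tiny change in the mass of one region. If the two optimal sets disagreed at a large node, these facts would contradict each other in one of the three directions at that node.

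Several ingredients have known ancestors. The first fact accumulates small mismatches over many scales, an idea taken from~\cite{BS}. The second is in the spirit of the isolation lemma of~\cite{MVV}. The hierarchy of bad events follows the usual renormalization scheme of percolation theory (see for instance~\cite{BaS}). The tail bound of Lemma~\ref{lem:tails} uses a splitting argument of Hoffmann-J\o rgensen type, and a related bootstrap appears in~\cite{AABDK}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} sets up the continuous model and gives rough estimates. Proposition~\ref{prop:frozen} is proved in Section~\ref{sec:frozen} and the two theorems in Section~\ref{sec:main}. Section~\ref{sec:discussion} lists some open questions.

\section{Definitions and preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. We write $O(N^{-\infty})$ for a quantity bounded by $C_pN^{-p}$ for every $p$, uniformly in the other parameters.

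\subsection{The Brownian tree and its regions}

Let $\Tt$ be a Brownian tree of mass $1$, with mass measure $|\cdot|$. We will not use its distances, so \emph{rescaling} a part of $\Tt$ means normalizing its mass to $1$. The tree carries $d\in\{0,1,2\}$ \emph{marks}, which are independent uniform points. We rely on the following description, for which we refer to~\cite{Ald94,Pit} and~\cite[Section 2.4]{BS}.

\begin{theorem}\label{thm:coupling}
The tree spanned by $k\ge3$ independent uniform points of $\Tt$ is a uniform labelled binary tree. Removing its nodes cuts $\Tt$ into $2k-3$ \emph{cells}, one for each edge. Given the labelled tree, the masses of the cells have law $\mathrm{Dir}(\frac12,\dots,\frac12)$. Given the labelled tree and these masses, the rescaled cells, pointed at the two ends of their edges, are independent Brownian trees with two marks.
\end{theorem}

The \emph{$K$-skeleton} is the tree spanned by the marks and by $K$ further uniform points. The \emph{size} of a branching point $b$ is the smallest mass of a component of $\Tt\setminus\{b\}$ containing no mark. There are at most $1/\eps$ branching points of size at least $\eps$, since $k$ of them determine $k$ disjoint such components.

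Remove a nonempty finite set of branching points from $\Tt$, and let $R$ be one of the components. The \emph{terminals} of $R$ are its boundary points and the marks it contains. We call $R$ a \emph{region} if it has at most two terminals, and we view it as a tree pointed at its terminals, listed in some order. It is an \emph{$\eps$-region} if its boundary points have size at least $\eps$, and a \emph{skeleton region} if they are nodes of the skeleton. There are $O(\eps^{-2})$ regions of the first kind and $O(K^2)$ of the second kind.

The next lemma allows us to treat regions as independent Brownian trees in union bounds. Let $g\ge0$ be a function of $\Tt$ and of $L$ disjoint regions. Write $\bar g$ for its average when these regions are replaced by independent Brownian trees with the same masses, with marks playing the role of the terminals.

\begin{lemma}\label{lem:regions}
In the sums below, the $L$ regions are disjoint.
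\begin{enumerate}[(i)]
\item For every $K\ge3$, we have $\EE\sum_{\text{skeleton regions}}g=\EE\sum_{\text{skeleton regions}}\bar g$.
\item If $\eps<1$ and $K=\lceil 10L/\eps\rceil$, then $\EE\sum_{\eps\text{-regions}}g\le2\,\EE\sum_{\text{skeleton regions}}g$.
\item Let $J(R)$ be an interval of length at most $\theta$, which depends only on the rescaled versions of $R$ and $\Tt\setminus R$ and on independent randomness. The expected number of $\eps$-regions with $|R|\in J(R)$ is at most $C\eps^{-3}\sqrt\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the sum according to the set of skeleton leaves in each region and to the labelled skeleton outside the regions. Given these data, the parts of the skeleton inside the regions are independent uniform trees on their leaves and terminals. The normalized cell masses inside each region form independent Dirichlet vectors, which are independent of the masses of the regions and of the other cells. Theorem~\ref{thm:coupling}, read backwards, shows that the rescaled regions are independent Brownian trees, independent of the rest.

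For (ii), the boundary points of $L$ given $\eps$-regions are all nodes of the skeleton with conditional probability at least $1-6Le^{-K\eps}\ge\frac12$.

For (iii), it suffices by (ii) to consider skeleton regions. Given the labelled skeleton, suppose that $R$ consists of $i$ cells and its complement of $j$ cells. Then $|R|$ has law $\mathrm{Beta}(i/2,j/2)$ and is independent of the two rescaled parts. If $|R|=\sin^2\Theta$, the density of $\Theta$ on $[0,\pi/2]$ is proportional to $\sin^{i-1}\cos^{j-1}$. By Bernstein's inequality for trigonometric polynomials, this density is at most $CK$. Hence $\PP(|R|\in J(R))\le CK\sqrt\theta$.
\end{proof}

\subsection{Boxes and agreeing sets}

A \emph{box} of type $d$ and intensity $\lambda$ is the product $\Tt\times\Tt'$ of two independent Brownian trees with $d$ marks each. It carries a Poisson process $\Pi$ whose intensity is $\lambda$ times the product of the mass measures, and a second such process $\wt\Pi$, independent of $\Pi$ given the trees.

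A finite set $S\subset\Tt\times\Tt'$ \emph{agrees} if its two projections, together with the marks, span the same labelled tree. This tree is denoted by $t(S)$, and its leaves are the points of $S$ and the $d$ marks. We also call its nodes the nodes of $S$. Let $M$ be the largest size of an agreeing subset of $\Pi$, and call \emph{optimal} the agreeing subsets of $\Pi$ of this size. Define $\wt M$ and the optimal sets of $\wt\Pi$ similarly. We put
\[
F=\EE[M\mid\Tt,\Tt'],\qquad V=\Var(M\mid\Tt,\Tt').
\]
Subsets of agreeing sets agree, so $M$ is a configuration function in the sense of~\cite[Sections 3.3 and 6.7]{BLM}. The inequalities given there pass to Poisson processes by binomial approximation, and read
\begin{equation}\label{eq:conc}
V\le F,\qquad \PP\big(|M-F|\ge u\mid\Tt,\Tt'\big)\le2\exp\Big(-\frac{u^2}{2F+u}\Big).
\end{equation}

A \emph{sub-box} is a product $B=R\times R'$ of two regions with the same number of terminals. It is an \emph{$\eps$-sub-box} if both are $\eps$-regions. After rescaling, we regard $B$ as a box of intensity $\lambda|R||R'|$ whose marks are the terminals. This defines $M(B)$, $F(B)$, $V(B)$ and so on. Sub-boxes are called \emph{disjoint} if their first factors are disjoint and their second factors are disjoint.

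A junction defines three products of matched components. An agreeing set $S$ \emph{uses} the junction if each of these products contains a point of $S$ or a pair of corresponding marks. In this case $S$ is contained in their union. The junctions used by $S$ correspond exactly to its nodes.

Cutting both trees at some nodes of $S$ produces components that are naturally paired. The sub-boxes obtained in this way, together with the whole box, are the \emph{blocks} of $S$. We will often use the following gluing property, which holds because the pieces of $t(S)$ are assembled in the same way in both trees.
\begin{quote}
If $B$ is a block of $S$, then $S\cap B$ agrees in $B$. If, in some disjoint blocks, we replace the points of $S$ by arbitrary agreeing sets of these blocks, the resulting set agrees.
\end{quote}
In particular, the restriction of an optimal set to one of its blocks is optimal in that block.

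\paragraph{Properties of boxes.}
A \emph{property} $E$ is a measurable statement about a box, which may also involve a finite measure $\rho$ on $\Tt$. When it is applied to a sub-box $R\times R'$, the measure $\rho$ is restricted to $R$, without normalization. We define
\[
\|E\|=\sup_{d,\lambda}\ \EE\Big[\sup_\rho\PP(E\mid\Tt)\Big].
\]
The inner supremum is universally measurable. So $\rho$ may be chosen with full knowledge of $\Tt$, but with no knowledge of $\Tt'$. If $E$ does not involve $\rho$, then $\|E\|$ is the supremum of its probabilities.

\begin{lemma}\label{lem:union}
For every property $E$, we have $\big\|\text{there are $L$ disjoint $\eps$-sub-boxes with }E\big\|\le C_L(\eps^{-4}\|E\|)^L$.
\end{lemma}

\begin{proof}
Let $q(R,\ell)$ be the supremum over $\rho$ of the probability of $E$ at intensity $\ell$, given that the first tree is the rescaled version of $R$. Fix $\Tt$, $\rho$ and disjoint regions $R_1,\dots,R_L$ of $\Tt$. By Lemma~\ref{lem:regions}(i)--(ii) in $\Tt'$, the probability that they have suitable partners is at most $2\,\EE\sum\prod_jq(R_j,\lambda|R_j||R'_j|)$, where the sum is over disjoint skeleton regions $R'_j$ of $\Tt'$. This bound does not depend on $\rho$. Now sum over $(R_j)$ and apply the same lemma in $\Tt$.
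\end{proof}

\subsection{Order of magnitude}\label{sec:order}

Write $M^d_\lambda$ for the variable $M$ in a box of type $d$ and intensity $\lambda$. Forgetting marks gives $M^2_\lambda\le M^1_\lambda\le M^0_\lambda$. We set $f(\lambda)=\EE[M^2_\lambda]$, and simply write $f$ when $\lambda$ is clear.

\begin{lemma}\label{lem:growth}
For $a\le1$ we have $af(\lambda)\le f(a\lambda)\le Ca^{1/3}f(\lambda)$. In particular $c\lambda^{1/3}\le f(\lambda)\le\lambda$ for $\lambda\ge1$. Moreover $\EE[M^1_\lambda]\le9f(\lambda)$.
\end{lemma}

\begin{proof}
The first inequality holds for every type, by thinning. For the others we use the construction of Aldous~\cite{Ald22}. In a box of type $2$, add a uniform point to each tree and cut at the junction it forms with the marks. This gives three boxes of type $2$. Each has intensity distributed as $\lambda WW'$, with $W,W'$ independent of law $\mathrm{Beta}(\frac12,1)$. The box containing the new point may also be regarded as a box of type $1$. Thinning then gives $f(\lambda)\ge\EE[WW']\,\EE[M^1_\lambda]=\EE[M^1_\lambda]/9$.

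After $k$ iterations we have $3^k$ boxes of type $2$. Since $-\log W$ is exponential with mean $2$, each of them has intensity at least $e^{-s}\lambda$ with probability $\PP(\mathrm{Poisson}(s/2)\ge2k)$. Taking $2k$ close to $\sqrt3s/2$, we get for $s\ge1$
\[
\frac{f(\lambda)}{f(e^{-s}\lambda)}\ge3^ke^{-s/2}\frac{(s/2)^{2k}}{(2k)!}\ge\frac c{\sqrt s}\,e^{(\sqrt3-1)s/2}\ge c\,e^{s/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tails}
For every type and intensity, we have $\PP(M>y(1+f))=O(y^{-\infty})$ for $y\ge1$, and $\PP(M<f/y)=O(y^{-\infty})$ for $1\le y\le f$.
\end{lemma}

\begin{proof}
For the upper tail we may assume $d=0$ and $\lambda\ge1$. Fix $p>3$ and $\Lambda$, and put
\[
u(y)=\sup_{1\le\lambda\le\Lambda}\PP\big(M^0_\lambda\ge yf(\lambda)\big),\qquad Q=\sup_{y>0}y^pu(y).
\]
Then $Q<\infty$ because $M\le\#\Pi$. We will bound $Q$ independently of $\Lambda$.

Let $S$ agree with $\#S\ge3s=yf(\lambda)\ge2$. Some edge of $t(S)$ has at least $s$ points on each side. In each of $\Tt$ and $\Tt'$, choose a point of this edge that is not a branching point. Let $e,e'$ be the cells of the $K$-skeletons that contain these points. The complement of the closure of $e$ has at most four components, each lying on one side of the chosen point, and the same holds for $e'$.

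Suppose that $S$ has fewer than $s/4$ points in each of $e\times\Tt'$ and $\Tt\times e'$. Then on each side, at least $s/32$ points lie in a single product of components. They agree in this sub-box of type $1$, since any point of the other side can stand for its terminal. We thus have two disjoint sub-boxes made of skeleton regions, each with $M\ge s/32$. Lemma~\ref{lem:regions}(i) gives
\[
\PP(M^0_\lambda\ge3s)\le CK^4\,\PP(M^1_\lambda\ge s/32)^2+4K\,\PP(M^0_{\lambda W}\ge s/4),\qquad W\sim\mathrm{Beta}(\tfrac12,K-2).
\]
By Lemma~\ref{lem:growth}, we have $\PP(M^1_\lambda\ge s/32)\le\min(C/y,u(y/96))$. Given $W$, the last probability is at most $u(cyW^{-1/3})$ if $\lambda W\ge1$, and it is $O(y^{-\infty})$ otherwise. Hence
\[
y^pu(y)\le C_{K,p}\,Q/y+C_pK^{1-p/3}Q+C_{K,p}.
\]
If we choose first $K$ and then $y_0$ large, the right side is at most $Q/2+C$ for $y\ge y_0$. So $Q\le\max(y_0^p,2C)$.

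By the Paley--Zygmund inequality, it follows that $\PP(M^2_\ell\ge f(\ell)/2)\ge c$ for $\ell\ge1$. For the lower tail, take $K=\lfloor\sqrt{y/200}\rfloor$ and pair the cells of the $K$ sampled leaves in the two skeletons. By the Gamma representation of Dirichlet vectors, with probability $1-O(e^{-cK})$ at least $cK$ of these boxes have intensity at least $\lambda/(100K^2)\ge1$. Given the masses they are independent, and each contains an agreeing set of size at least $f/(200K^2)\ge f/y$ with probability at least $c$. Such a set also agrees in the whole box. Hence $\PP(M<f/y)\le Ce^{-cK}$.
\end{proof}

\subsection{Decomposition at large nodes}

Let $S$ agree and let $x\ge1$. A node of $S$ is \emph{$x$-large} if each of its three components in $t(S)$ contains a mark or at least $x$ points. Let $\Dd_x(S)$ be the family of \emph{pieces} obtained by cutting both trees at all $x$-large nodes. If there is no such node, the only piece is the whole box. We record three facts.
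\begin{itemize}
\item The pieces are blocks. Indeed, a node separating three terminals of a piece would be $x$-large.
\item There are at most $2\#S/x+1$ pieces. Indeed, $k$ large nodes give $2k+1$ pieces, and at least $k$ of these are unmarked components at a large node.
\item If $x\le x'$ and $B\in\Dd_{x'}(S)$, the $x$-large nodes of $S\cap B$ in $B$ are the $x$-large nodes of $S$ that lie in $B$. So $\Dd_x(S)$ is the union of the families $\Dd_x(S\cap B)$.
\end{itemize}
The next lemma says that optimal sets branch at all scales, and do so at branching points that are not too small.

\begin{lemma}\label{lem:reg}
For every type and intensity, the following hold.
\begin{enumerate}[(i)]
\item Let $x\ge1$ and $N\ge2$. The probability that some optimal set $S$ has no $x$-large node while $\max(\#S,f)\ge Nx$ is $O(N^{-\infty})$.
\item Let $x\ge N\ge2$. Outside an event of probability $O(N^{-\infty})$, for every optimal set $S$ with no $Nx$-large node, the $x$-large nodes have size at least $N^{-8}$ in both trees, and every piece of $\Dd_x(S)$ contains at most $\sqrt N\,x$ points of $S$.
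\end{enumerate}
\end{lemma}

\begin{proof}
Consider $K$-skeletons in both trees. A uniform binary tree with $K$ leaves has diameter more than $h$ with probability at most $Ce^{-ch^2/K}$, by~\cite{ADJ}. So with probability $1-O(K^{-\infty})$, both skeletons have diameter at most $K^{0.51}$ and all cells have mass at most $K^{-0.99}$. By Lemmas~\ref{lem:growth} and~\ref{lem:tails}, we may also assume that for all cells $e,e'$, an agreeing subset of $\Pi$ has
\begin{align}
&\text{at most }K^{0.01}(1+K^{-0.66}f)\text{ points in }e\times e',\label{eq:cell2}\\
&\text{at most }K^{0.01}(1+K^{-0.33}f)\text{ points in each of }e\times\Tt'\text{ and }\Tt\times e'.\label{eq:cell1}
\end{align}

(i) If $f\le\sqrt N x$, use the upper tail in Lemma~\ref{lem:tails}. Otherwise take $K=\lceil f/x\rceil\ge\sqrt N$, and let $S$ have no $x$-large node. Consider the edges of $t(S)$ that have a mark or at least $x$ points on each side. If there is none, then $\#S\le3x$. If not, they are connected and no three of them meet at a node, so they form a path. Apart from at most two points, $S$ then consists of clumps of fewer than $x$ points, which hang from this path in components with no mark.

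Only $O(K^{0.51})$ clumps lie in a component of $\Tt$ or of $\Tt'$ that contains a leaf of the skeleton, because such leaves span a caterpillar. Every other clump lies in $e\times e'$, where $e,e'$ are the cells containing its attachment points. In each tree, the path meets at most $K^{0.51}$ cells, each along an interval. So only $O(K^{0.51})$ pairs $(e,e')$ occur. By~\eqref{eq:cell2},
\[
\#S\le CK^{0.52}(x+K^{-0.66}f)\le CK^{-0.14}f .
\]
If $S$ is optimal, this has probability $O(K^{-\infty})$ by Lemma~\ref{lem:tails}.

(ii) By (i) we may assume $f\le N^2x$. Take $K=\lceil N^7\rceil$, so that the bound in~\eqref{eq:cell1} is less than $x$ for $N$ large. Suppose that an unmarked component of mass less than $N^{-8}$ carries at least $x$ points of $S$. With conditional probability at least $\frac12$, it contains no leaf of the skeleton. It then lies in a single cell, and~\eqref{eq:cell1} fails. This proves the first claim. For the second, apply (i) with $\sqrt N$ in place of $N$ to the whole box and, by Lemma~\ref{lem:union}, to all its $N^{-8}$-sub-boxes.
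\end{proof}

\section{Proof of Proposition~\ref{prop:frozen}}\label{sec:frozen}

\paragraph{Rough idea of the proof.}
Section~\ref{sec:multi} controls the selection bias. As a first application, we show in Section~\ref{sec:room} that an optimal set leaves room for new points, so that it grows at a definite rate with the intensity. This is used twice. In Section~\ref{sec:mismatch}, it shows that the number of points in a piece cannot be predicted from $\Tt$, and we accumulate the resulting mismatches. In Section~\ref{sec:ties}, it shows that ties are unlikely. We combine the two in Section~\ref{sec:conclusion}.

\subsection{The multiscale argument}\label{sec:multi}

\begin{proposition}\label{prop:multi}
Let $p\ge128$, and let $N_*$ be large enough in terms of $p$. Let $x_0<\dots<x_I$ with $I\ge1$, and assume that the ratios $N_i=x_i/x_{i-1}$ satisfy $N_*\le N_i\le x_{i-1}$ and $N_{i+1}\le N_i^2$. Let $E_0,\dots,E_I$ be properties with
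\[
\big\|\text{some $N_1^{-8}$-sub-box has }E_0\big\|\le\tfrac13N_1^{-p},\qquad\|E_i\|\le\tfrac13N_i^{-p}\quad(1\le i\le I).
\]
Then there is a property $G$ with $\|G\|\le N_I^{-p}$ such that, if $G$ fails, the following holds. For every optimal set $S$ with $x_I/2\le\#S<x_I$, at most $20\,\#S\sum_iN_i^{-1/2}$ points of $S$ lie, for some $i$, in a piece of $\Dd_{x_i}(S)$ that has $E_i$.
\end{proposition}

\begin{proof}
Call a box \emph{$0$-bad} if it has $E_0$. For $i\ge1$, call it \emph{$i$-bad} if it has $E_i$, or if some optimal set $S$ with no $x_i$-large node has more than $5x_i/\sqrt{N_i}$ points in $(i-1)$-bad pieces of $\Dd_{x_{i-1}}(S)$. We claim that $\|i\text{-bad}\|\le N_i^{-p}$ for $i\ge1$.

By Lemma~\ref{lem:reg}(ii), outside an event of probability $\frac13N_i^{-p}$, the second alternative implies that there are five disjoint $(i-1)$-bad $N_i^{-8}$-sub-boxes. For $i=1$ we conclude by the assumption on $E_0$. For $i\ge2$, induction and Lemma~\ref{lem:union} bound this contribution by
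\[
C\big(N_i^{32}N_{i-1}^{-p}\big)^5\le CN_i^{-5p/4}\le\tfrac13N_i^{-p}.
\]
This proves the claim. Let $G$ be the property of being $I$-bad.

Assume that $G$ fails. As $\#S<x_I$, the only piece of level $I$ is the whole box. So a point that lies in a bad piece of some level lies, for some $i$, in an $(i-1)$-bad piece of level $i-1$ whose parent of level $i$ is not $i$-bad. There are at most $4\#S/x_i$ parents of level $i$, and each contributes at most $5x_i/\sqrt{N_i}$ such points.
\end{proof}

\begin{corollary}\label{cor:transfer}
For all $\omega>0$ and $p\ge1$, there are $\eps,q>0$ and $N_0$ with the following property. If $\|\text{some $\eps$-sub-box has }E\|\le q$, then for all $x,N\ge N_0$,
\[
\left\|\begin{array}{c}\text{some optimal $S$ with $\#S\ge Nx$ has more than}\\ \text{$\omega\#S$ points in pieces of $\Dd_x(S)$ that have $E$}\end{array}\right\|\le N^{-p}.
\]
The assumption holds whenever $\|E\|$ is small enough in terms of $\omega$ and $p$.
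\end{corollary}

\begin{proof}
Put $p'=\max(128,2p+2)$ and take $N_*$ large, with $60N_*^{-1/2}\le\omega$. Set $N_0=N_*^2$, $\eps=N_0^{-8}$ and $q=\frac13N_0^{-p'}$. For $j\ge1$, let $D=2^jN$ and choose $I\ge2$ such that $D^{2^{1-I}}\in[N_*,N_0)$. Apply Proposition~\ref{prop:multi} with exponent $p'$, levels $x_0=x$ and $x_i=xD^{2^{i-I}}$, property $E_0=E$, and $E_i$ empty for $i\ge1$. The ratios are $N_1,N_1,N_1^2,N_1^4,\dots,\sqrt D$. This treats the sets with $Dx/2\le\#S<Dx$ at a cost $D^{-p'/2}$, and we sum over $j$. The last sentence follows from Lemma~\ref{lem:union}.
\end{proof}

\subsection{Room for new points}\label{sec:room}

The \emph{leaf box} of a point $z$ of an agreeing set $S$ is the piece of $\Dd_1(S)$ that contains $z$. There is only one labelled tree with three leaves. So by gluing, $S$ still agrees if we add one arbitrary point in each of any number of leaf boxes. We call $z$ \emph{roomy} if its leaf box has intensity at least $c_0$, where $c_0\in(0,1)$ is given by the next lemma.

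\begin{lemma}\label{lem:room}
If $c_0$ is small enough, then for every type and intensity, the probability that some optimal set has at least $N$ points, fewer than half of which are roomy, is at most $CN^{-1000}$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:transfer} with $\omega=\frac12$, $p=1000$ and $x=N_0$. Take for $E$ the property that some optimal set with no $N_0$-large node has a point that is not roomy. We only need to make $\|E\|$ small. By Lemma~\ref{lem:reg}(i), $\PP(E)$ is small for large $\lambda$, whatever $c_0$ is. It is also small for small $\lambda$, since $\Pi$ is then likely to be empty. Finally, the leaf box of $z$ contains the product of the two cells of $z$ in the trees spanned by $\Pi$ and the marks. So $\PP(E)\to0$ as $c_0\to0$, uniformly for $\lambda$ in a compact subset of $(0,\infty)$.
\end{proof}

\subsection{Accumulating mismatches}\label{sec:mismatch}

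\begin{lemma}\label{lem:atom}
For all $\eps,q>0$, there are $\delta\in(0,1)$ and $u_0$ such that for every $a>0$, the property
\[
E^a=\big\{M\ge u_0\ \text{ and }\ aM\le\rho(\Tt)\le(1+\delta)aM\big\}
\]
satisfies $\|\text{some $\eps$-sub-box has }E^a\|\le q$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ and $\delta=c_0\theta/10$. By Lemmas~\ref{lem:union} and~\ref{lem:room}, outside an event of probability $C\eps^{-4}u_0^{-1000}$, at least half of the points are roomy in every optimal set of size at least $u_0$ of every $\eps$-sub-box. This event does not involve $\rho$.

Fix $\Tt$, $\rho$ and an $\eps$-region $R$, and put $u=\rho(R)/((1+\delta)a)$. If $B=R\times R'$ has $E^a$, then $u\le M(B)\le(1+\delta)u$ and $u\ge u_0/2$. On the rescaled box $B$, couple the Poisson processes of all intensities in an increasing way. Let $\tau$ be the first intensity at which some agreeing set has at least $u$ points, at least $u/2$ of them roomy. This is a stopping time. Between $\tau$ and $(1+\theta)\tau$, the leaf box of each of these roomy points receives a new point with probability at least $c_0\theta/2$, independently. So the optimum exceeds $(1+\delta)u$ at intensity $(1+\theta)\tau$, except with probability $e^{-c\theta u_0}$.

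Outside the exceptional events, $E^a$ therefore forces $\lambda|R||R'|\in[\tau,(1+\theta)\tau]$. This confines $|R'|$ to an interval of length at most $\theta$, to which Lemma~\ref{lem:regions}(iii) applies in $\Tt'$. Summing over $R$, we get the bound
\[
C\eps^{-5}\sqrt\theta+C\eps^{-4}\big(u_0^{-1000}+e^{-c\theta u_0}\big).
\]
It remains to choose $\theta$ small and then $u_0$ large.
\end{proof}

A \emph{$y$-block} of $S$ is the whole box, or a block obtained by cutting at $y$-large nodes only. We say that $S$ is \emph{$y$-dominated} by $\rho$ if $\#(S\cap B)\le\rho(R)$ for every $y$-block $B=R\times R'$ with $\#(S\cap B)\ge y$. This is inherited by the restriction of $S$ to a piece of $\Dd_x(S)$, for any $x\ge y$. The next result says that a dominating measure must waste a polynomial factor.

\begin{proposition}\label{prop:singular}
For every $p\ge1$ there is $C_*$ such that, for all $y\ge1$, $a\ge2$ and $N\ge C_*$,
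\[
\left\|\begin{array}{c}\text{some optimal $S$ is $y$-dominated by $\rho$,}\\ \text{with $\#S\ge Na^{C_*}y$ and $\rho(\Tt)\le a\,\#S$}\end{array}\right\|\le2N^{-p}.
\]
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:transfer} with $\omega=\frac14$, and let $\delta,u_0$ be given by Lemma~\ref{lem:atom} for the resulting $\eps,q$. Apply the corollary again with $\omega=\delta/100$, and let $\eta>0$ be such that its assumption holds when $\|E\|\le\eta$. Let $N_0\ge u_0$ be suitable for both applications, with $2N_0^{-p}\le\eta$.

Write $E(a,s)$ for the property that some optimal set $S$ is $y$-dominated by $\rho$, with $\#S\ge s$ and $\rho(\Tt)<a\,\#S$. Put
\[
a_k=(1+\delta/2)^k,\qquad s_k=N_0(100N_0/\delta)^ky,\qquad x_k=100s_k/\delta .
\]
We prove by induction that $\|E(a_k,s_k)\|\le\eta$. For $k=0$ this property never holds, because the whole box is a $y$-block. Since $s_{k+1}=N_0x_k$, it suffices to deduce from the statement at rank $k$ that
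\begin{equation}\label{eq:step}
\|E(a_{k+1},Nx_k)\|\le2N^{-p}\qquad\text{for all }N\ge N_0 .
\end{equation}

Let $S$ be optimal and $y$-dominated with $\#S\ge Nx_k$, and consider $\Dd_{x_k}(S)$. At a cost $2N^{-p}$, we may assume that the pieces with $E^{a_k}$ contain a proportion at most $\frac14$ of $S$, and that those with $E(a_k,s_k)$ contain a proportion at most $\delta/100$. There are at most $3\#S/x_k$ pieces, so those with fewer than $s_k$ points contain a proportion at most $3\delta/100$. Hence a proportion at least $1-\delta/25$ of $S$ lies in pieces $B=R\times R'$ with $M(B)\ge u_0$ and $\rho(R)\ge a_kM(B)$. Those among them that do not have $E^{a_k}$ satisfy $\rho(R)>(1+\delta)a_kM(B)$. Summing over the pieces,
\[
\rho(\Tt)\ge a_k\,\#S\Big(1-\frac\delta{25}+\delta\Big(\frac34-\frac\delta{25}\Big)\Big)\ge a_{k+1}\,\#S .
\]
This proves~\eqref{eq:step}. Given $a\ge2$, we use it for the index $k$ with $a_k\le a<a_{k+1}$, which satisfies $x_k\le a^{C_*}y$ for a suitable $C_*$.
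\end{proof}

\subsection{Ruling out ties}\label{sec:ties}

Until the end of Section~\ref{sec:frozen}, the intensity $\lambda$ is large and
\[
H=\lambda^{1/10000},\qquad y=f/H,\qquad A=48/c_0 .
\]
An event is \emph{negligible} if its probability is $O(\lambda^{-150})$. For an optimal set $\wt S$ of $\wt\Pi$, we write $\wt\nu(R)=\#(\wt S\cap(R\times\Tt'))$.

\begin{lemma}\label{lem:ties}
There is an event $\mathrm{Tie}$, determined by $(\Tt,\Tt')$, such that $\PP(\mathrm{Tie})\le\lambda^{-1/20}$ and such that the following holds outside $\mathrm{Tie}$ and a negligible event. For all optimal sets $S$ of $\Pi$ and $\wt S$ of $\wt\Pi$, and for every $y$-block $B=R\times R'$ of $S$ with $\#(S\cap B)\ge y$,
\begin{equation}\label{eq:compare}
\#(S\cap B)\le A\big(\wt\nu(R)+|R|\,\#S\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=H^{-16}$. By Lemmas~\ref{lem:union}, \ref{lem:tails}, \ref{lem:reg}(ii) and~\ref{lem:room}, we may discard a negligible event and assume three things: $M,\wt M<Hf$, the $y$-large nodes of optimal sets have size at least $\eps$, and at least half of the points are roomy in every optimal set of size at least $y$ of every $\eps$-sub-box.

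Suppose that~\eqref{eq:compare} fails. Then $B$ is not the whole box, so $R$ is an $\eps$-region. Let $k\in[y/2,Hf]$ be the power of two with $k\le\#(S\cap B)<2k$. The following two events occur.
\begin{enumerate}[(a)]
\item $\Pi$ has an optimal set $S$ with $\#S\le Hf$ and $|R|\,\#S\le2k/A$, which has at least $k/2$ roomy points whose leaf boxes lie in $R\times\Tt'$.
\item $\wt\Pi$ has an optimal set $\wt S$ with $\#\wt S\le Hf$ and $\wt\nu(R)\le2k/A$.
\end{enumerate}
Call such a pair $(R,k)$ \emph{tied} if both (a) and (b) have conditional probability at least $\lambda^{-200}$ given the trees. Let $\mathrm{Tie}$ be the event that some pair is tied. There are $O(\eps^{-2}\log\lambda)$ pairs, so those that are not tied contribute a negligible event. It remains to bound $\PP(\mathrm{Tie})$.

Fix $k$, $\Tt'$ and the rescaled versions of $R$ and $\Tt\setminus R$. Let the mass $r=|R|$ vary, and write $F(r)$ for the corresponding value of $F$. Suppose that the pair is tied for two values $r_0$ and $r_1=(1+\theta)r_0$, with $0<\theta\le1$. By (a), we have $r_0\le4/A\le\frac12$. Put $\Delta=\sqrt{Hf}\log\lambda$. By~\eqref{eq:conc}, for both masses we have $F\le2Hf$, and $|M-F|\le\Delta$ except with probability $O(\lambda^{-\infty})$.

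To pass from $r_0$ to $r_1$, we add to $\Pi$ an independent process on $R\times\Tt'$ of relative intensity $\theta$, and we delete each point outside $R\times\Tt'$ with a probability at most $2\theta r_0$. On (a), the mean number of leaf boxes of $S$ that receive a point is at least $c_0\theta k/4$, and the mean number of deleted points of $S$ is at most $4\theta k/A$. By Hoeffding's inequality, both numbers are within $\Delta$ of their means, except with probability $O(\lambda^{-\infty})$. Since (a) has probability at least $\lambda^{-200}$, it follows that
\[
F(r_1)\ge F(r_0)+\theta k\Big(\frac{c_0}4-\frac4A\Big)-4\Delta .
\]
To pass from $r_1$ to $r_0$, we delete each point of $R\times\Tt'$ with a probability at most $\theta$, and add points elsewhere. Using (b) in the same way, we get
\[
F(r_0)\ge F(r_1)-\frac{2\theta k}A-3\Delta .
\]
Adding the two inequalities gives $c_0\theta k/8\le7\Delta$. Hence $\theta\le CH^{3/2}f^{-1/2}\log\lambda\le\lambda^{-1/7}$, by Lemma~\ref{lem:growth}.

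So the tied masses in $[2^{-j-1},2^{-j}]$ lie in an interval of length $2^{-j}\lambda^{-1/7}$. We apply Lemma~\ref{lem:regions}(iii) and sum over $j$ and $k$, which gives $\PP(\mathrm{Tie})\le CH^{48}\lambda^{-1/14}\log\lambda\le\lambda^{-1/20}$.
\end{proof}

\subsection{End of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
Choose $p$ such that $H^{-p/2}=\lambda^{-200}$, and let $C_*$ be given by Proposition~\ref{prop:singular}. Choose $\gamma>0$ so small that $N=\lambda^\gamma$ satisfies $N^{1+3C_*}\le\sqrt H$, and put $x=f/N$. Let $\mathcal E$ be the event that some $x$-large node of some optimal set $S$ of $\Pi$ uses a junction that some optimal set $\wt S$ of $\wt\Pi$ does not use. We will show that $\mathcal E\setminus\mathrm{Tie}$ is negligible. This suffices. Indeed, if an $x$-large node of $S$ uses a junction that is not frozen, then $\PP(\mathcal E\mid\Tt,\Tt',\Pi)\ge\lambda^{-100}$, and by Markov's inequality this has probability at most $\PP(\mathrm{Tie})+O(\lambda^{-50})$.

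Put $\eps=H^{-48}$ and $z=f/H^5$. We may assume that the conclusion of Lemma~\ref{lem:ties} holds and that $M,\wt M\le Nf$. By Lemma~\ref{lem:reg}(ii) with ratio $H^6$, we may also assume that, for the optimal sets of both processes, the $z$-large nodes have size at least $\eps$ and the pieces of $\Dd_z$ contain at most $y/H$ points. Let $S$, $\wt S$ and a junction be as in $\mathcal E$, and let $b$ be its branching point in $\Tt$. One of the three products defined by the junction, say $U\times U'$, contains no mark and no point of $\wt S$. It is an $\eps$-sub-box of type $1$, and $S_0=S\cap(U\times U')$ is optimal in it, with $\#S_0\ge x$.

\emph{Step 1: describing $\wt S$ above $U$.} All but $y/H$ points of $\wt S\cap(U\times\Tt')$ lie in at most four disjoint blocks $W_i\times W'_i$ of $\wt S$, which are $\eps$-sub-boxes of type $1$ with $W_i\subset U$. Indeed, if $b$ belongs to a $z$-large node of $\wt S$, one block with $W_1=U$ is enough. Otherwise $b$ lies in the first factor of a piece of $\Dd_z(\wt S)$. The complement of the closure of this factor has at most four components, and each of them is either contained in $U$ or disjoint from $U$.

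For $\eps$-regions $W\subset U$ and $W'$ with one terminal each, consider the subsets of $\wt\Pi\cap(W\times(W'\setminus U'))$ that agree in $W\times W'$. Select a largest one, breaking ties with independent uniform tags attached to the points. Let $\rho_{W,W'}$ be the counting measure of its projection on $\Tt$. Since $\wt S$ avoids $U\times U'$, we can replace its restriction to each $W_i\times W'_i$ by the selected set. The result is again an optimal set of $\wt\Pi$, and for this set
\[
\wt\nu(R)\le\sum_i\rho_{W_i,W'_i}(R)+y/H\qquad\text{for all }R\subset U .
\]
We apply~\eqref{eq:compare} to it. As $H\ge2A$, we find that $S_0$ is $y$-dominated by the measure on $U$ given by
\begin{equation}\label{eq:rho}
\rho=2A\Big(\sum_i\rho_{W_i,W'_i}+Nf\,|\cdot|\Big).
\end{equation}
Moreover $\rho(U)\le4ANf\le N^3\,\#S_0$ and $\#S_0\ge Hy/N\ge\sqrt H\,(N^3)^{C_*}y$. So $U\times U'$, equipped with $\rho$, has the property of Proposition~\ref{prop:singular}, with $a=N^3$ and with $\sqrt H$ in place of $N$.

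\emph{Step 2: the union bound.} For given $U$ and $U'$, there are $O(\eps^{-8})$ measures of the form~\eqref{eq:rho}. This family of measures does not depend on the inside of $U'$, or on the points of $\wt\Pi$ in $\Tt\times U'$. This is clear for $\rho_{W,W'}$ when the terminal of $W'$ is not in $U'$. If the terminal is in $U'$, there are two cases. Either $W'\subset U'$ and the measure is zero, or $W'\supset\Tt'\setminus U'$ and the measure is the one obtained by rooting $\Tt'\setminus U'$ at the terminal of $U'$. We include these two possibilities in the family in every case.

We now resample $U'$ and then $U$ by Lemma~\ref{lem:regions}(i)--(ii), exactly as in the proof of Lemma~\ref{lem:union}. In the first step, each measure of the family is independent of the new copy of $U'$ and of $\Pi$. So Proposition~\ref{prop:singular} bounds the probability of the conclusion of Step 1 by $C\eps^{-12}H^{-p/2}=CH^{576}\lambda^{-200}$, which is negligible.
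\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{From large scales to bounded scales}

Proposition~\ref{prop:frozen} only concerns the top scales. We now apply it repeatedly inside the pieces. We first note that cutting at frozen junctions makes everything additive.

\begin{lemma}\label{lem:add}
Let $\lambda\ge2$. There are at most $2\lambda$ frozen junctions. Suppose that all $x$-large nodes of an agreeing set $S$ use frozen junctions, and regard $S$ and the trees as fixed. Then, with sums over $B\in\Dd_x(S)$, we have $\wt M=\sum\wt M(B)$ with probability at least $1-2\lambda^{-99}$, and
\[
\Big|F-\sum F(B)\Big|+\Big|V-\sum V(B)\Big|\le C\lambda^{-22}.
\]
\end{lemma}

\begin{proof}
An optimal set of $\wt\Pi$ has at most $\#\wt\Pi$ nodes, and it uses each frozen junction with probability at least $\frac12$. This gives the first claim. By gluing, $\wt M-\sum\wt M(B)$ lies in $[0,\#\wt\Pi]$, and it vanishes if an optimal set uses all frozen junctions. Its $L^2$ norm is therefore at most $C\lambda\cdot\lambda^{-99/4}$. We conclude using $V\le\lambda$ and the independence of the variables $\wt M(B)$.
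\end{proof}

In the rest of the paper the box has type $0$, and $S$ is an optimal set of $\Pi$, chosen without looking at $\wt\Pi$. By~\eqref{eq:conc} and Lemma~\ref{lem:tails}, the ratios $M/F$ and $\wt M/F$ tend to $1$ in probability as $\lambda\to\infty$.

\begin{proposition}\label{prop:bounded}
Let $\omega\in(0,\frac14]$ and let $x_*$ be large enough in terms of $\omega$. With probability tending to $1$ as $\lambda\to\infty$, the following hold, for a number $x_0\in[x_*,x_*^2]$ determined by $\#S$.
\begin{enumerate}[(i)]
\item At least $(1-\omega)\#S$ points of $S$ lie in pieces $B\in\Dd_{x_0}(S)$ that are blocks of every optimal set of $\wt\Pi$ and satisfy $M(B)\le x_0^{5/4}$ and $|\wt M(B)-M(B)|\le x_0^{3/4}$.
\item We have $V\ge x_*^{-25}M$.
\end{enumerate}
In particular, there is $c>0$ such that $cF\le V\le F$ with probability tending to $1$.
\end{proposition}

\begin{proof}
Put $\kappa=\gamma/200$. For each power of two $x_I>x_*^2$, choose $I\ge1$ and $x_0\in[x_*,x_*^2]$ such that the recursion $x_i=x_{i-1}^{1+\kappa}$ ends at $x_I$. Then $N_i=x_{i-1}^\kappa$. We will apply Proposition~\ref{prop:multi} with $p=128$.

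\emph{The properties $E_i$ for $i\ge1$.} A box of intensity $\ell$ has $E_i$ if some optimal set with no $x_i$-large node has an $x_{i-1}$-large node, and one of the following holds: $\ell\le x_{i-1}/2$, or the junction of this node is not frozen, or some optimal set of $\wt\Pi$ does not use this junction.

If $\ell\le x_{i-1}/2$, it is exponentially unlikely that $\#\Pi\ge x_{i-1}$. If $f(\ell)\ge N_ix_i$, then $\PP(E_i)=O(N_i^{-\infty})$ by Lemma~\ref{lem:reg}(i). In the remaining case we have $\ell^{-\gamma}f(\ell)\le x_{i-1}$. Then Proposition~\ref{prop:frozen} and Lemma~\ref{lem:add} give $\PP(E_i)\le Cx_{i-1}^{-1/20}$. So $\|E_i\|\le\frac13N_i^{-128}$ if $x_*$ is large.

\emph{The property $E_0$.} A box has $E_0$ if some optimal set has no $x_0$-large node, and one of the following holds: $M>x_0^{5/4}$, or $|\wt M-M|>x_0^{3/4}$, or this set has a roomy point while $V<x_0^{-10}$.

By Lemma~\ref{lem:reg}(i) and~\eqref{eq:conc}, the first two alternatives have probability $O(x_0^{-\infty})$. At the same cost we may assume $f(\ell)\le x_0^{5/4}$, so that $\ell\le x_0^4$. For the third alternative, condition on the trees. Adding a point in a leaf box of an optimal set increases $M$. So by the Mecke formula,
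\[
c_0\,\PP(\text{some optimal set has a roomy point})\le\ell\int\EE\big[M(\Pi\cup\{w\})-M(\Pi)\big]\,dw=\mathrm{Cov}(M,\#\Pi)\le\sqrt{\ell V}.
\]
Hence $\|E_0\|\le Cx_0^{-3}$. By Lemma~\ref{lem:union}, this is enough for Proposition~\ref{prop:multi}.

\emph{Conclusion.} The failure probabilities $N_I^{-128}$ are summable over the powers of two, and $\#S\to\infty$ in probability. So with probability tending to $1$, the conclusion of Proposition~\ref{prop:multi} holds for the value $x_I$ with $x_I/2\le\#S<x_I$. Call a piece of $\Dd_{x_i}(S)$ \emph{good} if, for every $j\ge i$, the piece of $\Dd_{x_j}(S)$ containing it does not have $E_j$. If $x_*$ is large, the good pieces of level $0$ contain at least $(1-\omega)\#S$ points. By downward induction on the level, every good piece is a block of every optimal set of $\wt\Pi$. This proves (i).

A good piece $B$ of level $i\ge1$ is either its own unique child, or has intensity at least $x_{i-1}/2$ and is cut at frozen junctions. By Lemma~\ref{lem:add}, $V(B)$ is at least the sum of $V$ over the children of $B$, minus $Cx_{i-1}^{-22}$. By Lemma~\ref{lem:room}, we may assume that at least $\#S/4$ roomy points lie in good pieces of level $0$. So at least $x_0^{-5/4}\#S/4$ of these pieces have $V(B)\ge x_0^{-10}$. Therefore
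\[
V\ge\frac14x_0^{-45/4}\,\#S-C\sum_{i\ge1}\frac{\#S}{x_i}\,x_{i-1}^{-22}\ge x_0^{-12}\,\#S,
\]
which proves (ii).
\end{proof}

\subsection{Localization for discrete trees}

Given $\Tt$ and $\Tt'$, let $(X_i,Y_i)_{i\ge1}$ be independent uniform points of $\Tt\times\Tt'$. By Theorem~\ref{thm:coupling}, we may assume that $T_n$ and $T'_n$ are spanned by $(X_i)_{i\le n}$ and $(Y_i)_{i\le n}$. We set
\[
\lambda=n+\sqrt n\log n,\qquad\wt\Pi=\{(X_i,Y_i):i\le\mathcal N\},
\]
where $\mathcal N$ is an independent Poisson variable of mean $\lambda$. The process $\Pi$ is an auxiliary sample, independent of all this given the trees.

\begin{lemma}\label{lem:depoisson}
With probability tending to $1$, we have $\mathcal N\ge n$ and $\wt M=\MAST(T_n,T'_n)$. In this case, every maximum agreement subtree of $(T_n,T'_n)$ comes from an optimal set of $\wt\Pi$.
\end{lemma}

\begin{proof}
With high probability we have $0\le\mathcal N-n\le2\sqrt n\log n$ and, by~\eqref{eq:BS}, $\wt M\le\mathcal N^{1/2-\eps_0}$. Choose an optimal set uniformly. By exchangeability, the conditional probability that it contains an index larger than $n$ is at most $\wt M(\mathcal N-n)/\mathcal N$, which tends to $0$.
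\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\wt\Pi_1=\wt\Pi$, and let $\wt\Pi_2$ be obtained from it by permuting $Y_1,\dots,Y_n$ according to $\sigma$. Each of them, taken separately, is a Poisson process independent of $\Pi$ given the trees. So Proposition~\ref{prop:bounded} and Lemma~\ref{lem:depoisson} apply to both, with the same $S$ and $x_0$. We use $\omega/4$ in place of $\omega$.

The pieces of $\Dd_{x_0}(S)$ that satisfy Proposition~\ref{prop:bounded}(i) for both processes contain at least $(1-\omega/2)M$ points of $S$. They are blocks of the optimal sets that give $t_1$ and $t_2$, so they are delimited by nodes whose positions occur in both. Each contains at most $k=2x_*^{5/2}$ leaves of $t_1$. There are at most $4M/x_0$ of them, so together they contain at least $(1-\omega/2-4x_0^{-1/4})M$ leaves of $t_1$. The same holds for $t_2$. Both trees have $(1+o(1))M$ leaves, and we conclude by taking $x_*$ large.
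\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Step 1: conditioning on the Brownian trees.} Let $\mathcal G$ be the $\sigma$-algebra generated by $(\Tt,\Tt',\Pi,S)$, and let $\mathcal P=\Dd_x(S)$ with $x=\lambda^{-\gamma}f$. We claim that with probability tending to $1$, the $x$-large nodes of $S$ use frozen junctions and
\begin{equation}\label{eq:typical}
\#\mathcal P\le\lambda^{2\gamma},\qquad\max_{B\in\mathcal P}F(B)\le2\lambda^{-\gamma/4}f,\qquad F\ge V\ge cF\ge\lambda^{-\gamma/8}f .
\end{equation}
Only the middle bound is not immediate from Propositions~\ref{prop:frozen} and~\ref{prop:bounded} and Lemma~\ref{lem:tails}. By Lemma~\ref{lem:reg}(ii) with $N=\lambda^{3\gamma/2}$, the pieces are $N^{-8}$-sub-boxes with $M(B)\le\lambda^{-\gamma/4}f$. The bound on $F(B)$ follows by applying~\eqref{eq:conc} to the polynomially many $N^{-8}$-sub-boxes. From now on we work on this $\mathcal G$-measurable event.

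Given $\mathcal G$, the variables $\wt M(B)$ for $B\in\mathcal P$ are independent. By~\eqref{eq:conc} and~\eqref{eq:typical},
\[
\sum_{B\in\mathcal P}\EE\big[(\wt M(B)-F(B))^4\mid\mathcal G\big]\le C\Big(\#\mathcal P+F\max_{B}F(B)\Big)=o(V^2).
\]
By Lyapunov's theorem and Lemma~\ref{lem:add}, the conditional law of $(\wt M-F)/\sqrt V$ given $\mathcal G$ tends to the standard Gaussian law.

Let $M_n(B)$ be the largest size of an agreeing set in $B$ among the first $n$ points, and put $M^*=\sum_{B\in\mathcal P}M_n(B)$. By Lemma~\ref{lem:depoisson} and the definition of frozen junctions, with high probability some optimal set of $\wt\Pi$ lies among the first $n$ points and has all the pieces of $\mathcal P$ as blocks. Then $M^*=\MAST(T_n,T'_n)=\wt M$. So the same conditional limit holds, in probability, for $(M^*-F)/\sqrt V$.

\emph{Step 2: conditioning on the discrete shapes.} Write $X=(X_i)_{i\le n}$ and $Y=(Y_i)_{i\le n}$. Define $M_n^\sigma(B)$ and $M^{*,\sigma}$ as above from the points $(X_i,Y_{\sigma(i)})$, and let $\EE_\sigma$ be the average over the uniform permutation $\sigma$. For a bounded $1$-Lipschitz function $\psi$, put
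\[
g(X,Y)=\EE_\sigma\Big[\psi\Big(\frac{M^{*,\sigma}-F}{\sqrt V}\Big)\Big].
\]
By Step 1, $\EE[g\mid\mathcal G]$ tends in probability to $\int\psi\,d\Phi$. We show that $\Var(g\mid\mathcal G)\to0$ by the Efron--Stein inequality in the $2n$ independent variables $X_i,Y_i$.

Let $g_i$ be defined like $g$ after deleting the point $(X_i,Y_{\sigma(i)})$. It does not depend on $X_i$. We have $|g-g_i|\le\pi_i/\sqrt V$, where $\pi_i$ is the probability over $\sigma$ that this deletion decreases $M^{*,\sigma}$. For $B=R\times R'\in\mathcal P$, let $w_B$ be the proportion of the $Y_j$ that lie in $R'$, so that $\sum_Bw_B=1$. If $X_i\in R$, then $\pi_i\le w_B$. Moreover, a point whose deletion decreases $M^\sigma_n(B)$ belongs to every largest agreeing set in $B$, so $\sum_{i:X_i\in R}\pi_i\le\EE_\sigma[M^\sigma_n(B)]$. Therefore
\[
\sum_i\pi_i^2\le\sum_Bw_B\,\EE_\sigma[M^\sigma_n(B)]\le\EE_\sigma\Big[\max_BM_n^\sigma(B)\Big].
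\]
The variables $Y_i$ are treated symmetrically. Using $\PP(\mathcal N\ge n)\ge\frac12$, and then~\eqref{eq:conc} and~\eqref{eq:typical}, we obtain
\[
\Var(g\mid\mathcal G)\le\frac2V\,\EE\Big[\max_BM_n(B)\,\Big|\,\mathcal G\Big]\le\frac4V\,\EE\Big[\max_B\wt M(B)\,\Big|\,\mathcal G\Big]\le C\lambda^{-\gamma/8}.
\]
We apply this to a countable convergence-determining family of functions $\psi$. With high probability, $M^{*,\sigma}$ is the size of a maximum agreement subtree of the relabelled trees. Hence, given $(\mathcal G,X,Y)$, the law of
\[
Z_n=\frac{\MAST(T_n,\sigma T'_n)-F}{\sqrt V}
\]
tends in probability to the standard Gaussian law. Note that the conditional law of $\MAST(T_n,\sigma T'_n)$ given $(\mathcal G,X,Y)$ is its conditional law given $(T_n,T'_n)$.

\emph{Step 3: mean and variance.} The function $h(\sigma)=\MAST(T_n,\sigma T'_n)$ changes by at most $2$ under a transposition, and the event $h\ge s$ is certified by $s$ values of $\sigma$. For such a function with median $\mu$, the inequality of Talagrand and McDiarmid~\cite{McD} states that
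\[
\PP(|h-\mu|\ge u)\le4\exp\Big(-\frac{u^2}{64(\mu+u)}\Big).
\]
By Step 2 we have $\mu=F+o(\sqrt V)$ in probability, and we know that $V\ge cF\to\infty$. So the conditional fourth moment of $Z_n$ is bounded by a constant with probability tending to $1$. Its first two conditional moments therefore converge, that is, $(m_n-F)/\sqrt V\to0$ and $v_n/V\to1$ in probability. Together with $cF\le V\le F$ and the continuity of $\Phi$, this proves the theorem.
\end{proof}

\section{Discussion of the results}\label{sec:discussion}

\paragraph{The ratio of the variance to the mean.}
The proof gives $c\le v_n/m_n\le1+o(1)$ with high probability. We expect $v_n/m_n$ to converge to a deterministic constant, but we have not proved this. It would require a law of large numbers for the bounded pieces of Proposition~\ref{prop:bounded}, whereas Proposition~\ref{prop:multi} only shows that rare pieces remain rare after selection.

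\paragraph{Other shapes.}
The Gaussian limit fails for two caterpillars, so Theorem~\ref{thm:clt} cannot hold for all shapes. Our argument uses two features of uniform trees: optimal subtrees branch at every scale, and the masses of regions have densities at every scale. We expect the same conclusions for Yule--Harding trees and for Galton--Watson trees with light tails, where a substitute for Lemma~\ref{lem:regions} is needed. For two perfectly balanced trees, symmetries create exact ties, and our method gives no information about the fluctuations.

\begin{thebibliography}{99}
\small
\bibitem{ADJ} L.~Addario-Berry, L.~Devroye and S.~Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees. \emph{Ann. Probab.} 41 (2013).
\bibitem{ABBDS} A.~Adhikari, J.~Borga, T.~Budzinski, W.~Da Silva and D.~S\'enizergues. The longest increasing subsequence of Brownian separable permutons. arXiv:2506.19123.
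\bibitem{Ald94} D.~Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} 22 (1994).
\bibitem{Ald22} D.~Aldous. On the largest common subtree of random leaf-labeled binary trees. \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{AABDK} O.~Angel, C.~Atamanchuk, A.~Brandenberger, S.~Donderwinkel and R.~Khanfir. The largest common subtree of two random trees. arXiv:2601.00119.
\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{BaS} R.~Basu and A.~Sly. Lipschitz embeddings of random sequences. \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem{Ber} D.~I. Bernstein, L.~S.~T. Ho, C.~Long, M.~Steel, K.~St.~John and S.~Sullivant. Bounds on the expected size of the maximum agreement subtree. \emph{SIAM J. Discrete Math.} 29 (2015).
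\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BMS} D.~Bryant, A.~McKenzie and M.~Steel. The size of a maximum agreement subtree for random binary trees. In \emph{Bioconsensus}, DIMACS Series 61, 2003.
\bibitem{BS} T.~Budzinski and D.~S\'enizergues. Maximum Agreement Subtrees and H\"older homeomorphisms between Brownian trees. arXiv:2304.00905.
\bibitem{FG} C.~R. Finden and A.~D. Gordon. Obtaining common pruned trees. \emph{J. Classification} 2 (1985).
\bibitem{Khe} A.~Khezeli. An improved lower bound on the largest common subtree of random leaf-labeled binary trees. arXiv:2208.05148.
\bibitem{McD} C.~McDiarmid. Concentration for independent permutations. \emph{Combin. Probab. Comput.} 11 (2002).
\bibitem{MS} P.~Misra and S.~Sullivant. Bounds on the expected size of the maximum agreement subtree for a given tree shape. \emph{SIAM J. Discrete Math.} 33 (2019).
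\bibitem{MVV} K.~Mulmuley, U.~Vazirani and V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7 (1987).
\bibitem{Pit} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875, Springer, 2006.
\end{thebibliography}

\end{document}
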